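\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,text={450pt,650pt},centering]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\vv}{\mathbf{v}}

\title{\bf Existence of the Octet and Decuplet Solitons and Absence of Higher Multiplets in the Self-consistent SU(3) Quantum Skyrme Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the canonically quantized SU(3) Skyrme model the profile of each baryon is fixed by minimizing an energy functional with negative quantum mass corrections. Its solitons have so far been obtained by numerical iteration. We treat the variational problem analytically and prove a selection rule: in the chiral limit and at weak coupling, the energy attains its minimum for the octet and the decuplet and for no other multiplet. Existence of the octet holds for every Skyrme parameter $e\le3.8$, and exclusion of the higher multiplets for every $e\le4$. The solitons decay exponentially with a self-generated mass. At weak coupling all eight baryons survive symmetry breaking, provided that the symmetry breaking energy is non-negative. This condition is also necessary, and the published self-consistent fits violate it for the nucleon.
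\end{abstract}

\section{Introduction}

In the Skyrme model baryons are topological solitons of a nonlinear meson field \cite{Skyrme}. They acquire spin and flavour when their rotations are quantized \cite{ANW}. The shape of the soliton is usually frozen at the classical solution. If it is allowed to respond to the rotational energy and the mesons are massless, no localized solution survives \cite{BH,BR}.

Fujii \textit{et al.} treated the collective coordinates and velocities as non-commuting variables from the outset and found negative corrections to the soliton mass \cite{Fujii87,Fujii88}. For SU(2), Acus, Norvai\v{s}as and Riska showed numerically that these terms stabilize the soliton and that the tower of spin states terminates \cite{Acus}. No $\Delta$ solution has been reported when the field is in the fundamental representation of SU(2) \cite{JN13}. The SU(3) corrections for a general representation were derived in \cite{JNR05}. The work closest to ours is that of Jur\v{c}iukonis, Norvai\v{s}as and Regelskis \cite{JNR12}. They solved the SU(3) variational equation by iteration for the octet and the decuplet, fitted the masses with $e=3.8$, and reported that the solitons remain stable without symmetry breaking.

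A convergent iteration does not show that the energy has a minimum, or even that it is bounded below. Nor does it tell which of the infinitely many allowed multiplets exist. Fast rotation is expected to remove the high ones \cite{Diakonov,JN07}, and exotic collective states have been questioned on other grounds \cite{Cherman}. We know of no determination of the multiplets that this functional admits.

The aim of this paper is to address these questions by proof. We show that in the chiral limit the octet has an absolute energy minimum for all $e\le3.8$, and the decuplet for all sufficiently small $e$. No other multiplet has one for $e\le4$. At weak coupling the model therefore selects exactly the two observed ground state multiplets. We extend the existence statements to broken symmetry, and show that the nucleon solutions fitted in \cite{JNR12} can be at most metastable.

Section 2 describes the functional and states the results. Section 3 derives bounds valid for all profiles, and section 4 reduces existence to two inequalities. These are verified for the octet in section 5 and for the decuplet in section 6. Section 7 treats the higher multiplets and section 8 the mass spectrum. We conclude in section 9.

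\section{The setup of the model}

We take the field in the fundamental representation, $N_c=3$, and the hedgehog ansatz with profile $F(r)$, where $r=ef_\pi|\mathbf x|$. Write
\[
s=\sin F,\qquad c=\cos F,\qquad t=1-c,\qquad\text{so that}\quad s^2=t(2-t),\quad t'=sF' .
\]
Integrals are over $0<r<\infty$ with measure $dr$ unless indicated otherwise. The model involves
\begin{gather}
K=\int(r^2F'^2+2s^2),\qquad L=\int\Big(2s^2F'^2+\frac{s^4}{r^2}\Big),\qquad H=\frac12\int t\,(r^2F'^2+2s^2),\notag\\
X=\int r^2s^2F'^2,\qquad Y=\int s^4,\qquad Z=\int r^2s^2,\qquad W=\int r^2t^2,\\
A=X+Y+Z,\qquad B=Z+W+H.\notag
\end{gather}
A profile is \textit{admissible} if it is locally absolutely continuous, $F(0)=\pi$, $F(\infty)=0$, and $K$, $L$, $Z$ are finite. It need not be monotone.

The classical mass, the moments of inertia and the quantum corrections of \cite{JNR12} are
\begin{gather*}
M_\cl=\frac{2\pi f_\pi}{e}(K+L),\qquad a_1=\frac{8\pi A}{3e^3f_\pi},\qquad a_{\frac12}=\frac{\pi B}{e^3f_\pi},\\
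\Delta M_1+\Delta M_2+\Delta M_3=-\frac{e^3f_\pi}{\pi}\left[\frac{9(A+X+Z)}{64A^2}+\frac{B/2+W+X/4}{B^2}+\frac{3(A+Z)}{8AB}\right].
\end{gather*}
For a multiplet with Casimir eigenvalue $C_2$ and spin $S$, the rotational energy is $\kappa/(2a_{\frac12})+S(S+1)/(2a_1)$, where $\kappa=C_2-S(S+1)-\frac34$. Adding the symmetry breaking term gives the energy functional of \cite{JNR12} in the form $E=(2\pi f_\pi/e)\,\E$, with
\begin{gather}
\E=K+L+\mu^2(Z+W)+\gamma R,\qquad \gamma=\frac{e^4}{2\pi^2},\label{E}\\
R=\frac{4\kappa-7}{8B}+\frac jA-\frac{W+X/4}{B^2}-\frac{9(X+Z)}{64A^2}-\frac{3Z}{8AB},\qquad j=\frac{12S(S+1)-9}{64}.\label{R}
\end{gather}
Note that $e\le3.8$ gives $\gamma\le10.6$, and $e\le4$ gives $\gamma\le13$. The real parameter
\begin{equation}
\mu^2=\frac{m_0^2-m_8^2\langle D_{88}\rangle/\sqrt3}{e^2f_\pi^2}\label{mu}
\end{equation}
depends on the state.\footnote{Its overall sign is the one given by the symmetry breaking Lagrangian density of \cite{JNR12}. It agrees with the ordering of the levels in table 1 of that paper.} One has $\langle D_{88}\rangle=\frac3{10},\frac1{10},-\frac1{10},-\frac15$ for $N,\Lambda,\Sigma,\Xi$, and $\frac18,0,-\frac18,-\frac14$ for $\Delta,\Sigma^*,\Xi^*,\Omega$ \cite{Weigel}. The chiral limit is $\mu=0$.

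The Wess-Zumino-Witten term allows spin $S$ only in irreps that contain a state of hypercharge $1$ and isospin $S$. By the Gelfand-Tsetlin rule, their highest weights are $(\frac32+S+k,\ \frac32-S+l,\ -k-l)$, with integers $k\ge0$, $0\le l\le2S$ and $k+l\ge S-\frac32$. Hence
\[
\kappa=\tfrac32+k\big(k+S+\tfrac72\big)+l\big(k+l+\tfrac52-S\big).
\]
The choice $k=l=0$ gives the octet ($\kappa=\frac32$, $j=0$) and the decuplet ($\kappa=\frac32$, $j=\frac9{16}$). We call all other multiplets \textit{higher}. They satisfy
\begin{equation}
\kappa\ge\tfrac92\ \ (S=\tfrac12),\qquad \kappa\ge\tfrac72\ \ (S=\tfrac32),\qquad \kappa\ge\tfrac52\ \ (S\ge\tfrac52).\label{kappa}
\end{equation}

We use the following known facts about the classical problem. The functional $K+L$ attains its minimum $\E_\cl$ under the stated boundary conditions \cite{KL}. Its variational equation has a unique solution $F_\cl$ with these boundary values, and this solution is smooth and decreasing \cite{MT}. Moreover $\cot(F_\cl/2)=r(1+r)\,g(\frac{r-1}{r+1})$ with $g$ positive and Lipschitz on $[-1,1]$ \cite{CDSS}. In particular $F_\cl=O(r^{-2})$, so it is admissible.

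By a \textit{stable quantum soliton} we mean an absolute minimizer of $\E$ among admissible profiles that is smooth for $r>0$, solves the variational equation and decays exponentially. We shall prove the following.
\begin{enumerate}
\item For $\mu=0$ and every $0<e\le3.8$ the octet has a stable quantum soliton. For each such $e$ this remains true for all sufficiently small $\mu^2>0$.
\item For every $\mu_*>0$ there is an $e_0>0$ such that the octet and the decuplet both have stable quantum solitons whenever $0<e\le e_0$ and $0\le\mu^2\le\mu_*^2$.
\item For $\mu=0$ and $0<e\le4$, every higher multiplet has $\E(F)>\E_\cl=\inf\E$ for all admissible $F$. Thus it has no minimizer.
\item For $\mu^2<0$ the energy is unbounded below, for every multiplet and every $e$.
\end{enumerate}

\section{Energy bounds}

Our estimates rest on completing squares and on the Cauchy-Schwarz inequality, as do the topological bounds of \cite{Harland,AW}. They are organized around the auxiliary integral
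\begin{equation}
G=\int t^2\Big(1-\frac t3\Big)=-\int rs^2t'=\frac13\int(ts^2-2rtt').\label{G}
\end{equation}
No boundary terms arise here or below, since $rF(r)^2\le\int_r^\infty\rho^2F'^2\,d\rho$ implies $rt\to0$ at infinity.

Apply the Cauchy-Schwarz inequality to the last two forms of \eqref{G}, using $(s^2/r+2|t'|)^2\le3(s^4/r^2+2t'^2)$ for the last one. This gives
\begin{equation}
XY\ge G^2,\qquad ZL\ge2G^2,\qquad WL\ge3G^2.\label{CS}
\end{equation}
Expanding the squares and integrating by parts, one verifies the identities
\[
H=G+\frac{X+Y}4+\frac14\int t^2(rF'+s)^2,\qquad K=H+3G+\int\Big(1-\frac t2\Big)(rF'+2s)^2 .
\]
Since $1-t/2\ge s^2/4$ and $\int s^2(rF'+2s)^2=X-4G+4Y$, we obtain
\begin{equation}
H\ge G+\frac{X+Y}{4}\ge\frac32G,\qquad K\ge H+2G+Y+\frac X4\ge H+3G\ge\frac92G.\label{HK}
\end{equation}

The boundary conditions bound $G$ from below. Let $m(r)=\min_{[0,r]}t$, which decreases from $2$ to $0$, and put $h=m(2-m)/r+2|m'|$. The function $t^2(1-t/3)$ increases on $[0,2]$, so \eqref{G} applied to $m$ gives $3G\ge\int rmh$. Almost everywhere on the set $\{m'\ne0\}$ we have $m=t$ and $m'=t'$, so $3L\ge\int_{m'\neq0}h^2$. The arithmetic-geometric mean inequality gives $h^3\ge27m(2-m)m'^2/r$. Therefore
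\begin{equation}
GL\ge\frac19\Big(\int_{m'\ne0}\sqrt{rmh^3}\Big)^2\ge3\Big(\int_0^2m\sqrt{2-m}\,dm\Big)^2=\frac{512}{75}>6.826 .\label{GL}
\end{equation}

Integrating $(rF'+2s)^2\ge0$ from $r$ to infinity gives $K\ge4rt(r)+2\int_r^\infty t^2$. Thus $t\le\min\{2,k/r\}$ with $k=K/4$, and
\begin{equation}
W-Z=2\int r^2t(t-1)\le\int_0^{k/2}4r^2+\int_{k/2}^k2k(k-r)=\frac{5K^3}{768}\le\frac{K^3}{150}.\label{WZ}
\end{equation}

We now bound the quantum terms. Put $y=Y/A$, $z=Z/A$ and $\beta=B/A$. By \eqref{CS},
\begin{equation}
G/A\le\min\big\{\tfrac12(1-z),\ \sqrt{y(1-y)}\big\}.\label{GA}
\end{equation}
For a given profile, $R$ is smallest for the octet, where
\[
-R=\Big[\frac9{8B}-\frac{H-X/4}{B^2}\Big]+\Big[\frac{3Z}{8AB}-\frac Z{B^2}\Big]+\frac{9(1-y)}{64A}.
\]
Maximizing each bracket over $B$ and using $z\le1-y$, we find for every multiplet
\begin{equation}
-R\le\frac{81}{256\,(G+Y/4)}+\frac{45(1-y)}{256A}\le\frac{0.405}{G}\le0.06\,L.\label{Rbound}
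\end{equation}
If $Y>X$, then $Y>G$ and $(1-y)/A=y(1-y)/Y\le1/(4G)$. In that case $0.405$ may be replaced by $0.298$.

Upper bounds come from the trial profile $F=4\arctan\exp(-r/\lambda)$, for which $t=2\,\mathrm{sech}^2(r/\lambda)$ and
\begin{gather*}
K=\frac{\pi^2+8}{3}\lambda,\qquad L\le\frac{608}{105\lambda},\qquad H=\Big(\frac{2\pi^2}9-\frac4{15}\Big)\lambda,\\
X=\frac{8\pi^2}{45}\lambda,\qquad Y=\frac{32}{35}\lambda,\qquad Z=\frac{\pi^2+12}9\lambda^3,\qquad W=\frac{2\pi^2-12}9\lambda^3.
\end{gather*}
The bound on $L$ uses $r^{-2}\le\sinh^{-2}r+\frac13$. The values $\lambda=1$ and $\lambda=\frac34$ give, respectively,
\begin{equation}
\E_\cl\le11.75,\qquad\qquad \inf\E\le12.19-0.21\gamma\quad\text{for the octet with }\mu=0.\label{trial}
\end{equation}

Finally, add to an admissible profile the distant cloud $n^{-3/2}\phi(r/n)$, where $\phi\in C_c^\infty(1,2)$ and $\int r^2\phi^2=\xi$. As $n\to\infty$, its only effect on the seven basic integrals and on $G$ is
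\begin{equation}
Z\to Z+\xi .\label{cloud}
\end{equation}
Any $\xi\ge0$ is possible, and $R\to0$ as $\xi\to\infty$. This proves statement 4. It also shows that $\inf\E\le\E_\cl$ when $\mu=0$. More precisely,
\begin{equation}
\lim_{\xi\to\infty}\xi R=\frac{4\kappa-7}{8}+j-\frac{33}{64},\label{tail}
\end{equation}
which is $-\frac{41}{64}$ for the octet and $-\frac5{64}$ for the decuplet. For these two multiplets, therefore, $\inf\E<\E_\cl$ in the chiral limit at every coupling.

\section{The variational problem}

In this section we consider the octet or the decuplet, with $\gamma\le13$ and $\mu^2\ge0$. Regard $R$ as a function of the independent variables $X,Y,Z,W,H$. It is homogeneous of degree $-1$, and its partial derivatives include
\begin{gather}
B^2R_H=\theta:=\frac18+\frac{2W+X/2}{B}+\frac38z,\qquad B^2R_W=\theta-1,\notag\\
B^2R_Z=\theta-\frac38(1-z)\beta+\Big[\frac9{64}(1-2y)-j\Big]\beta^2,\label{der}\\
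B^2R_X=-\frac14+\frac38z\beta+\Big[\frac9{64}(1-2y)-j\Big]\beta^2.\notag
\end{gather}
Since $W+X/4\le B$, we have $\frac18\le\theta\le\frac18(17+3z)$.

Let $F_n$ be a minimizing sequence and $\E_*=\inf\E$. By \eqref{Rbound}, $K$ and $L$ stay bounded. So does $Z$. This is clear if $\mu^2>0$, while for $\mu=0$ the alternative $Z\to\infty$ would give $R\to0$ and $\E_*\ge\E_\cl$, contrary to section 3. The remaining integrals are bounded by \eqref{HK} and \eqref{WZ}. Along a subsequence, the vector $(K,L,H,X,Y,Z,W,G)$ therefore converges to some $\vv$, which we call a \textit{limit point}.

A limit point obeys all the bounds of section 3. Its energy cannot be lowered by the shift \eqref{cloud}, so
\begin{equation}
\tilde m^2:=\mu^2+\gamma R_Z\ge0.\label{mass}
\end{equation}
This quantity is the squared asymptotic mass of \cite{JNR12}. Nor can the energy be lowered by dilations, under which $K,H,X,Y\propto\lambda$, $L\propto\lambda^{-1}$ and $Z,W\propto\lambda^3$. For $\mu=0$, this fact and the homogeneity of $R$ give
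\begin{equation}
K=\tfrac12\E_*-\gamma(ZR_Z+WR_W),\qquad L=\tfrac12\E_*+\gamma(-R+ZR_Z+WR_W).\label{virial}
\end{equation}

A limit point need not come from a profile, since the sequence may shed a cloud or develop fine oscillations. Following the concentration-compactness approach \cite{Lions}, we show that a stable quantum soliton exists if the limit point satisfies
\begin{equation}
\tilde m^2>0\qquad\text{and}\qquad \Pi(t):=1+\gamma\big[R_X\,t(2-t)+\tfrac12R_H\,t\big]>0\quad\text{for }0\le t\le2.\label{crit}
\end{equation}

The estimates $|F_n(r)|\le\sqrt{K/r}$ and $\big|\int_\pi^{F_n(r)}|\sin\varphi|\,d\varphi\big|\le\sqrt{rL/2}$ control both ends of the half-line. Hence a subsequence converges uniformly to an admissible $F$. Put $w_n=F_n-F$. Then $rw_n'$ and $rw_n$ tend weakly to zero in $L^2$. The integrals $Y$, $W$, $\int s^2$ and $\int ts^2$ converge to their values at $F$, because their tails are uniformly small.

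Choose a smooth function $0\le\chi\le1$ that vanishes near the origin and equals $1$ for $r\ge\rho$. Expanding the quadratic terms and using the weak convergence, we get
\[
\E(F_n-\epsilon\chi w_n)=\E_*-2\epsilon\int\chi\Big[(r^2\Pi+2s^2)\,w_n'^2+\tilde m^2r^2w_n^2\Big]+O(\epsilon^2)+o(1).
\]
Here $O(\epsilon^2)$ is uniform in $n$, and $o(1)\to0$ as $n\to\infty$. The left side is at least $\E_*$, so \eqref{crit} forces $\int_\rho^\infty r^2(w_n'^2+w_n^2)\to0$ for every $\rho>0$. The interval $(0,\rho)$ contributes at most $\rho^2L$ to $X$ and $\rho^3$ to $Z$. Thus $X$ and $Z$ also converge to their values at $F$. The integrals $K$, $L$, $H$ are lower semicontinuous, and $\E$ is strictly increasing in each of them because $\theta>0$. Hence $F$ is a minimizer, and its integrals are those of $\vv$.

The variational equation of $F$ has the positive leading coefficient $r^2\Pi+2s^2$, so $F$ is smooth for $r>0$. At large $r$ the equation reads
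\[
F''+O(r^{-1})F'+O(F)F'^2=(\tilde m^2+o(1))F .
\]
Let $0<k<\tilde m$. At a distant positive maximum of $\pm F-C\exp(-kr)$ one would have $|F'|\le k|F|$. The equation would then give $\pm F''>k^2C\exp(-kr)$, which is impossible at a maximum. So $F=O(\exp(-kr))$, and $F$ is a stable quantum soliton.

\section{The octet}

Let $j=0$, $\mu=0$ and $\gamma\le10.6$. We verify \eqref{crit} at an arbitrary limit point. We shall use the form
\begin{equation}
-R=\frac{1+8\theta+3z}{16B}+\frac{9(1-y)}{64A}.\label{R8}
\end{equation}

\paragraph{Positivity of $\Pi$.} Write $a_+=\max\{a,0\}$. From \eqref{der},
\[
\Pi\ge1-\gamma\left[\frac{(1-\theta)_+^2}{4B^2}+\frac{9\,(Y-X)_+}{64\,(X+Y)^3}\right].
\]
Since $(Y-X)^2\le(X+Y)^2-4G^2$, the second term in the bracket is at most $0.0136/G^2$. Suppose that $\Pi\le0$ for some $t$. As $B\ge\frac32G$, this implies
\begin{equation}
G^2\le\gamma\big[\tfrac19(1-\theta)_+^2+0.0136\big],\label{fail}
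\end{equation}
and the term $0.0136$ can be dropped if $Y\le X$.

On the other hand, the bounds of section 3 give
\[
\tfrac92G+(6.826-\gamma a)/G\le12.19-0.21\gamma,
\]
with $a=0.405$ if $Y\le X$ and $a=0.298$ if $Y>X$. For $G<1$ this condition is weakest at $\gamma=10.6$. It yields $G\ge0.29$ and $G\ge0.46$, respectively. In both cases \eqref{fail} forces $\theta\le0.77$.

In particular $R_W<0$, and \eqref{der} and \eqref{R8} give
\[
-R+ZR_Z+WR_W\le\frac1{16B}+\theta\Big(\frac1{2B}+\frac Z{B^2}\Big)+\frac{3z(2z-1)}{16B}+\frac{9(1+z)}{64A}.
\]
The first term is at most $1/(24G)$. The coefficient of $\theta$ is at most $3/(8G)$, because $Z\le B-\frac32G$. By $z/B\le1/A$ and \eqref{GA}, the last two terms are together at most
\[
\frac{(1-z)\,[\,9(1+z)+12(2z-1)_+]}{128G}\le\frac{9}{128G}.
\]
Now multiply the second relation in \eqref{virial} by $G$. Using \eqref{fail} and $\frac12(12.19-0.21\gamma)\sqrt\gamma\le16.23$, we find
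\[
GL\le16.23\sqrt{\tfrac19(1-\theta)^2+0.0136}+10.6\,(0.112+0.375\,\theta).
\]
The right side is convex in $\theta$. It is below $6.79$ at $\theta=\frac18$ and below $6.52$ at $\theta=0.77$. This contradicts \eqref{GL}, so $\Pi>0$.

\paragraph{Positivity of the mass.} By \eqref{mass} it suffices to exclude $R_Z=0$. Suppose that $R_Z=0$, that is,
\[
\frac{\theta}{2\beta}=\frac3{16}(1-z)+\frac9{128}(2y-1)\beta .
\]
For $\beta\le4$ we insert this in \eqref{R8}, and for $\beta\ge4$ we use $\theta\le\frac18(17+3z)$. With \eqref{GA} the result is
\[
-GR\le\begin{cases}
\frac{21}{128}(1-z)+\frac1{24}(1+3z), & \beta\le2,\\[3pt]
\frac7{64}+\frac9{64}\max\{1-y,\,3y-1\}\sqrt{y(1-y)}, & 2\le\beta\le4,\\[3pt]
\frac1{128}(1-z)(27+6z), & \beta\ge4.
\end{cases}
\]
The function of $y$ in the middle line is below $0.6$, so all three bounds are at most $\frac{27}{128}$. Hence $-R\le0.031L$ and
\begin{equation}
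K+(1-0.031\gamma)L\le12.19-0.21\gamma .\label{KLb}
\end{equation}

It follows that $KL\le(12.19-0.21\gamma)^2/(4-0.124\gamma)\le37.15$. The middle expression is convex in $\gamma$, so only the endpoints need checking. Also $KL\ge30.72$ by \eqref{HK} and \eqref{GL}, and then \eqref{KLb} gives $L\le10.5$. From \eqref{CS} and \eqref{GL} we conclude that
\begin{equation}
K\le5.45\,G,\qquad G\ge0.65,\qquad W\ge0.18\,G,\qquad Z\ge0.12\,G.\label{box}
\end{equation}
Next, $(1-\theta)W/B\le(\frac78-2W/B)\,W/B\le\frac{49}{512}$ and $B\ge0.975$. The first relation in \eqref{virial} therefore gives $K\le6.1$. By \eqref{WZ} and \eqref{HK} we have $W\le Z+1.36\,G$ and $H\le2.45\,G$. Thus $B\le2Z+4G\le2A$, that is, $\beta\le2$.

By homogeneity we may now measure $K,H,X,Y,Z,W$ in units of $G$. Equation \eqref{der} becomes
\[
B^3R_Z=2W+\frac X2+(X+Y)\Big(\frac\beta8-\frac{3\beta^2}8\Big)+\frac{\beta Z}2+\frac{9\beta^3}{64}(X-Y+Z).
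\]
From \eqref{box} and \eqref{HK} we have two lower bounds for $W$:
\[
W\ge0.18,\qquad W=\beta A-Z-H\ge\beta A-Z+Y+\tfrac14X-3.45 .
\]
Averaging them with weights $1-\beta^2/4$ and $\beta^2/4$ gives
\begin{gather*}
\beta^{-2}B^3R_Z\ge c_XX+c_YY+c_ZZ+0.36\,\beta^{-2}-1.815,\\
c_X=\frac1{2\beta^2}+\frac1{8\beta}-\frac14+\frac{41\beta}{64},\qquad c_Y=\frac1{8\beta}+\frac18+\frac{23\beta}{64},\qquad c_Z=\frac1{2\beta}-\frac12+\frac{41\beta}{64}.
\end{gather*}
The tangent line at $\beta=1.2$ shows that $c_X\ge0.95$. The arithmetic-geometric mean inequality gives $c_Y\ge0.548$ and $c_Z\ge0.63$, so $c_ZZ\ge0.075$. Since $XY\ge1$, it remains to check that
\[
2\sqrt{0.95\,c_Y}+0.36\,\beta^{-2}>1.74 .
\]
For $\beta\le1$ the left side exceeds $1.44+0.36$. For $1\le\beta\le2$ we have $c_Y\ge\frac3{16}+\frac{23}{64}\beta$. Concavity of the square root then bounds the left side below by $1.02+0.41\beta+0.36\beta^{-2}\ge1.76$. Hence $R_Z>0$, a contradiction.

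This proves statement 1 for $\mu=0$. Now fix $e$ and let $\mu^2\downarrow0$. The infimum $\E_*$ tends to its chiral value, so the limit points of the massive problems accumulate at limit points of the chiral problem. The conditions \eqref{crit} are open, and therefore hold for small $\mu^2$.

\section{The decuplet}

The binding \eqref{tail} of the decuplet is weak, and we need finer information about the profile. We first show that
\begin{equation}
R_Z>0\quad\text{at the integrals of $F_\cl$, with $Z$ increased by any }\xi\ge0.\label{key}
\end{equation}
By \eqref{der} it suffices to prove this for the decuplet, since $R_Z$ is larger for the octet.

\paragraph{The classical profile.} For $F=F_\cl$ put $u=-rF'/s\ge0$ and $v=s^2/r^2$, and let a dot denote $r\,d/dr$. The representation quoted in section 2 gives $u\to1$ at the origin and $u\to2$ at infinity. The classical equation
\begin{equation}
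\big[(r^2+2s^2)F'\big]'=2sc\,(F'^2+1+v)\label{ode}
\end{equation}
takes the form
\[
(1+2v)\,\dot u=(2v-1)\,u\,(1+cu)+2c\,(1+v)(u^2-1),\qquad \dot v=-2v(1+cu).
\]

We claim that $u\ge1$. Otherwise let $(r_1,r_2)$ be a maximal interval on which $u<1$. Then $r_2<\infty$, and $\dot u(r_2)\ge0$ gives $v(r_2)\ge\frac12$. Since $v$ strictly decreases on the interval, $v>\frac12$ throughout it. If $r_1>0$, then $v(r_1)>\frac12$ and $\dot u(r_1)>0$, which is impossible. If $r_1=0$, then $\dot u>0$ near the origin, where $c<0$. This is incompatible with $u<1$ and $u(0)=1$.

Next, using $\dot t=-us^2$, we compute
\[
(1+2v)\,(ut)^{\displaystyle\cdot}=-t\,\big[2v(u-1)(ut-c)+u^2+u+2c\big].
\]
Thus $ut$ decreases wherever $ut\ge1$. It starts from the value $2$, so $1\le u\le2/t$.

We have $X=\int s^4u^2$, $G=\int s^4u$ and, by \eqref{G}, $H-\frac32G=\frac12\int ts^2(u-1)^2$. The upper bound on $u$ says that $u-1\le(1-t/2)\,u$. Consequently
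\begin{equation}
Y\le G\le X,\qquad H\le\tfrac32G+\tfrac14(X-G).\label{cl1}
\end{equation}

To estimate $Z$, multiply \eqref{ode} by $r^3F'$ and by $r^2s$ and integrate. This gives
\[
\int r^4F'^2=6Z+Y-6X,\qquad \int c\,\big(r^4F'^2+2r^2s^2+4r^2s^2F'^2+2s^4\big)=3(Z+W)+4G.
\]
Writing $c=1-t$ and eliminating $\int r^4F'^2$, we obtain the sum rule
\[
5Z=3W+4G+2X-3Y+\int r^2ts^2(u^2+2)+\int ts^4(4u^2+2).
\]
Here $u^2+2\ge\frac83u$ and, since $u\ge1$, also $4u^2+2\ge6u$. Integration by parts gives $\int r^2ts^2u=\frac32W$ and $\int ts^4u=G-\frac14Y$. Hence $5Z\ge7W+10G+2X-\frac92Y$. Finally, scaling gives $L=\frac12\E_\cl\le5.875$. With \eqref{cl1}, \eqref{CS} and \eqref{GL} we arrive at
\begin{equation}
Z\ge1.4\,W+1.5\,G,\qquad W\ge0.59\,G.\label{cl2}
\end{equation}
The bounds \eqref{cl1} and \eqref{cl2} survive any increase of $Z$.

\paragraph{Positivity of the mass.} We again use units with $G=1$. For $j=\frac9{16}$, equation \eqref{der} can be rearranged as
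\[
64AB^2R_Z=5A+\frac{128W+32X}{\beta}-(1+\beta)\big[27(W+H)-3(X+Y)\big]-18Y\beta^2 .
\]
The square bracket is positive by \eqref{HK}, so the right side decreases with $\beta$. We have $A\ge3.5+1.4W$ and
\[
B-A\le W+\tfrac54-\tfrac34X-Y\le W+\tfrac54-\sqrt3\le W-0.48 .
\]
Thus $\beta\le1+d$, where $d=(W-0.48)/(3.5+1.4W)$ lies between $0$ and $\frac57$. Replace $A$, $\beta$ and $H$ by these bounds and that in \eqref{cl1}. The coefficient of $X$ is then $32/\beta-\frac{15}4(1+\beta)>0$, and that of $Y$ is $3(1+\beta)-18\beta^2<0$. So we may put $X=Y=1$, and
\[
64AB^2R_Z\ge81W-37.5-(W-0.48)\left[\frac{128W+32}{2.4W+3.02}+\frac{27W+70.5+18d}{1.4W+3.5}\right].
\]
The two fractions are below $54$ and $24$. The right side therefore exceeds $3W-0.06>0$, which proves \eqref{key}.

\paragraph{Weak coupling.} Suppose that statement 2 is false. Then there are sequences $\gamma_n\to0$ and $\mu_n^2\to\mu^2\in[0,\mu_*^2]$, with limit points $\vv_n$ that violate \eqref{crit}. By \eqref{Rbound}, $K$ and $L$ are bounded. Hence $A$ and $B$ are bounded away from zero, and $R$ and its derivatives are bounded. Thus $\Pi\to1$ uniformly and $\tilde m^2\to\mu^2$. The only remaining possibility is that $\mu=0$ and $R_Z(\vv_n)\le0$ for large $n$.

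Choose profiles $F_n$ whose integrals lie within $1/n$ of $\vv_n$. Comparison with $F_\cl$ shows that $K+L\to\E_\cl$. As in section 4, a subsequence converges uniformly. Its limit minimizes $K+L$, and so equals $F_\cl$. Convergence of the energy makes $rF_n'$ converge strongly in $L^2$. Hence $X$, $Y$ and $H$ tend to their classical values.

If $Z$ stays bounded, then $W$ also tends to its classical value, and every accumulation point of $Z$ is at least the classical one. This contradicts \eqref{key}. If $Z\to\infty$ along a subsequence, then $W/Z\to0$, because the $F_n$ are uniformly small at large $r$. In that case $B^2R_Z\to\frac{41}{64}-j>0$, again a contradiction. Statement 2 follows.

\section{Higher multiplets}

Let $\mu=0$ and $\gamma\le13$. Suppose that an admissible profile of a higher multiplet has $\E\le\E_\cl$. Since $K+L\ge\E_\cl$, it has $R\le0$. Put $B_0=B-W-X/4$, so that $B_0\ge Z+G+Y/4$ by \eqref{HK}. Then \eqref{R} gives
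\begin{equation}
R>\frac{4\kappa-15-3z}{8B}+\frac{B_0}{B^2}+\frac{j-9/64}{A}.\label{Rex}
\end{equation}

Consider first $S=\frac12$, which includes the antidecuplet. By \eqref{kappa},
\[
BR>\tfrac38(1-z)+z/\beta-\tfrac9{64}\beta .
\]
Thus $R\le0$ requires $\beta>\frac83$, and $-R\le9/(64A)\le0.0103\,L$. The first inequality gives $W-Z+H>\frac{16}3G$. By \eqref{HK}, \eqref{GL} and \eqref{WZ}, this implies $L(K+K^3/150)>56.8$. The second inequality and \eqref{trial} give $K+0.866L\le11.75$. Together they require
\[
49.1<(11.75-K)\,K+(11.75-K)\,K^3/150 .
\]
The two terms on the right are at most $34.6$ and $13.5$, which is a contradiction.

Now let $S\ge\frac32$. Minimizing the right side of \eqref{Rex} over $B$ gives
\[
R>\frac qA-\frac{(p+3z/8)^2}{4B_0},
\]
where $(p,q)=(\frac18,\frac{27}{64})$ for $S=\frac32$ and $(p,q)=(\frac58,\frac{87}{64})$ for $S\ge\frac52$. Put $b=B_0/A$, so that $z\le\min\{b,1\}$. The inequality $4qb>(p+\frac38b)^2$ holds at $b=\frac1{12}$ and at $b=1$, and by convexity between them. So $R>0$ for all $b\ge\frac1{12}$, and we must have $A>12B_0$. Then $K\ge X>12G$, whence $KL>81$. Also $-R\le0.108/G\le0.016\,L$. It follows that
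\[
\E\ge K+0.79L\ge2\sqrt{0.79\cdot81}>15,
\]
which contradicts \eqref{trial}.

Hence $\E>\E_\cl$ for every admissible profile. Since $\inf\E\le\E_\cl$ by \eqref{cloud}, statement 3 is proved.

\section{The mass spectrum}

Statement 4 restricts the parameters. For $m_8^2>0$ the nucleon has the smallest $\mu^2$, so by \eqref{mu} all eight baryons can be absolute minima only if
\begin{equation}
m_0^2\ge\frac{\sqrt3}{10}\,m_8^2 .\label{cond}
\end{equation}
By statement 2 this condition is also sufficient at weak coupling, for $\mu^2$ in a bounded range.

Both self-consistent fits in table 1 of \cite{JNR12} violate \eqref{cond}. Column M$_3$ has $m_0^2=0$ and $m_8^2>0$. Column M$_4$ has $m_0^2=211\,224$ MeV$^2$, while the right side of \eqref{cond} is $220\,570$ MeV$^2$. In both cases the nucleon energy is unbounded below, although the fitted asymptotic mass is positive. The nucleon profiles found there may be local minima, but they are not ground states.

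When \eqref{cond} holds and $e\le4$, the energy $\E_*$ of each multiplet is finite. It is an infimum of affine functions of $\mu^2$, and hence concave in $\mu^2$. The values of $\langle D_{88}\rangle$ then give
\[
3m_\Sigma\ge m_\Lambda+2m_\Xi,\qquad m_{\Sigma^*}-m_\Delta\ge m_{\Xi^*}-m_{\Sigma^*}\ge m_\Omega-m_{\Xi^*} .
\]
The empirical decuplet spacings quoted in \cite{JNR12}, namely $153$, $148.5$ and $138.5$ MeV, obey the second relation. The empirical octet violates the first by $172$ MeV. Any such fit must therefore miss one of $m_\Lambda$, $m_\Sigma$, $m_\Xi$ by more than $28$ MeV.

\section{Discussion}

We have shown that the canonically quantized SU(3) Skyrme model has solitons that are absolute minima of the energy, with a positive asymptotic mass even in the chiral limit. The proof for the octet reaches the coupling $e=3.8$ used in \cite{JNR12}. Throughout $0<e\le4$, the octet and the decuplet are the only multiplets whose energy in the chiral limit can fall below the classical mass. A higher multiplet can approach that mass by growing a distant meson cloud, but never reaches it. The dividing line is visible in \eqref{tail}, whose right side is negative for the octet and the decuplet and positive for all the others.

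Some questions remain open. We have no explicit value for $e_0$. At $e=3.8$ we know that the decuplet energy is bounded below and that its infimum lies below the classical mass, but not that the infimum is attained. At that coupling we have treated only weak symmetry breaking for the octet. Statement 3 does not exclude metastable higher multiplets, or higher multiplets held together by a sufficiently large meson mass. Finally, as in \cite{JNR12}, all results concern hedgehog fields, with the symmetry breaking operator taken to first order.

\end{document}
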